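\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathsf{N}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\PAm}{\mathsf{PA}^-}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Ind}{\mathrm{Ind}}
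\newcommand{\WF}{\mathrm{WF}}
\newcommand{\PredR}{\mathrm{PredR}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\num}[1]{\underline{#1}}

\title{The Arithmetic of Absolutely Predicative Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Absolute predicativism defines the natural numbers as the objects that lie in every inductive set, and does not assume that they form a set. Akbar Tabatabai, Greati and Ramanayake classified predicative recursion along the finite levels of the Veblen hierarchy. They proposed to find the corresponding absolutely predicative theories and to compute their provably total functions by ordinal analysis.

We give such theories and determine \emph{all} sentences of second-order arithmetic that they prove about the natural numbers. First-order comprehension yields exactly $\WKL^*$, its iterations add the successive levels of the Grzegorczyk hierarchy, and $\Sigma^1_1$ dependent choice yields exactly $\WKL$. Beyond the Veblen hierarchy, the first-order consequences of $\Pi^1_n$ bar induction are exactly $\mathsf{I}\Sigma_n$. The expected correspondence with ordinals fails at the Feferman--Sch\"utte ordinal: arithmetical transfinite recursion and the fixed point axiom add only superexponentiation. Finally, over $\omega$-iterated comprehension, we show that what an arbitrary $\Pi^1_2$ principle of second-order logic adds to arithmetic is exactly the assertion that it is conservative over first-order logic.
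\end{abstract}

\tableofcontents

\section{Introduction}

Predicative mathematics usually takes the set of natural numbers for granted. In second-order arithmetic, this assumption is a single axiom. Let $\Ind(X)$ say that $X$ contains $0$ and is closed under successor, and put
\[
\N(x):=\forall X\,(\Ind(X)\to x\in X).
\]
The induction axiom is the sentence $\forall x\,\N(x)$. An \emph{absolute} predicativist accepts an infinite domain of individuals and the definition of $\N$, but not this axiom. Since $\N$ is defined by a quantifier over sets, predicative comprehension does not make it a set either.

With the induction axiom, the strength of the standard set existence principles is well understood, and the Feferman--Sch\"utte ordinal $\Gamma_0$ is commonly taken as the limit of predicativity. This paper determines what these principles prove about $\N$ once that axiom is removed.

\subsection{Predicativism and proof theory}

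Absolute predicativism was developed by Nelson~\cite{Nelson}, and connected to computational complexity by Leivant~\cite{Leivant94} and by Bellantoni and Cook~\cite{BC}. Akbar Tabatabai, Greati and Ramanayake~\cite{AGR} extended predicative recursion to constructive ordinals. For the sets $\Phi_k$ and $\Phi_\omega$ of constructive ordinals that represent the ordinals below $\phi_k(0)$ and $\phi_\omega(0)$, they proved that the resulting function classes are
\begin{equation}\label{eq:AGR}
\PredR_{\Phi_k}=\mathcal{E}_{k+2}\quad(k\geq1),\qquad \PredR_{\Phi_\omega}=\mathrm{PR}.
\end{equation}
Here $\mathcal E_k$ is the $k$th Grzegorczyk class and $\mathrm{PR}$ is the class of primitive recursive functions. Their paper ends with a program: find absolutely predicative theories, given by comprehension schemes, that correspond to these classes, and obtain their provably total functions from their ordinals.

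Several earlier results point in this direction. First-order comprehension gives the elementary functions~\cite{Leivant02}, as does the two-sorted arithmetic of Ostrin and Wainer~\cite{OW}. Burgess and Hazen~\cite{BH} studied the arithmetic interpretable in ramified logic. Higher Grzegorczyk classes arise from stratified polymorphism~\cite{Leivant91,DL} and from arithmetic with several tiers of numbers~\cite{SW}. Wainer and Williams~\cite{WW} reach the strength of Peano arithmetic by adding an inductive definition to two-sorted arithmetic. These results concern function classes or interpretability.

Closer to our question, Wilkie and Paris~\cite{WP} showed that the $\Pi_1$ sentences provable on a definable cut in Robinson's arithmetic are those provable in elementary arithmetic $\EA$. It is also known that the intersection of the definable cuts of a sequential model satisfies $\EA+\mathsf B\Sigma_1$; see Visser~\cite{Visser}.

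\subsection{Our contribution}

Let $\PP$ consist of the axioms of discretely ordered semirings and first-order comprehension, with no induction. Let $\PP_k$ allow comprehension to be iterated $\omega^{k-1}$ times, so that $\PP_1=\PP$. We also consider $\Sigma^1_1$ dependent choice ($\DC$), arithmetical transfinite recursion ($\ATR$), the fixed point axiom ($\FP$) and $\Pi^1_n$ bar induction ($\BI_n$). The \emph{arithmetic} of a theory is the set of sentences of second-order arithmetic that it proves when the number quantifiers are restricted to $\N$. Write $F_1$ for exponentiation, $F_2$ for superexponentiation, and so on.

\begin{theorem*}[Main theorem]\
\begin{itemize}
\item[$(i)$] For $k\geq1$, the arithmetic of $\PP_k$ is $\WKL^*+{}$``$F_k$ is total''.
\item[$(ii)$] The arithmetic of $\PP+\DC$ is $\WKL$.
\item[$(iii)$] The theories $\PP+\ATR$ and $\PP+\FP$ have the same arithmetic as $\PP_2$.
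\item[$(iv)$] Adding any set of $\Pi^1_2$ principles of second-order logic to $\PP_2$ adds to its arithmetic exactly the assertions that these principles are conservative over first-order logic.
\item[$(v)$] For $n\geq1$, the first-order part of the arithmetic of $\PP+\BI_n$ is $\mathsf I\Sigma_n$.
\end{itemize}
\end{theorem*}

We prove more: every countable model of the stated arithmetic occurs as the natural numbers of a model of the corresponding theory.

\begin{corollary*}[Main corollary]
The provably total functions are those in the last column.
\begin{center}\upshape\small
\begin{tabular}{lll}
\toprule
Theory & Ordinal when induction is added & Provably total functions on $\N$\\
\midrule
$\PP_k$ & $\phi_k(0)$ & $\PredR_{\Phi_k}=\mathcal E_{k+2}$\\
$\PP+\DC$ & $\phi_\omega(0)$ & $\PredR_{\Phi_\omega}=\mathrm{PR}$\\
$\PP+\ATR$, \ $\PP+\FP$ & $\Gamma_0$ & $\PredR_{\Phi_2}=\mathcal E_4$\\
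$\PP+\BI_2$ & small Veblen ordinal & those of $\mathsf I\Sigma_2$\\
$\PP+\bigcup_n\BI_n$ & Bachmann--Howard ordinal & those of $\mathsf{PA}$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary*}

The middle column is classical (see \cite{Avigad,Cantini86,MM,RW,Simpson}) and is not used in our proofs. We make four comments on these results.

First, the top two rows supply the theories sought in~\cite{AGR} for all the classes in \eqref{eq:AGR}. Part $(ii)$ also identifies two foundational positions. Absolute predicativism with dependent choice proves, sentence for sentence, the theorems of $\WKL$, which is the standard system of finitistic reductionism~\cite{Simpson}.

Second, the correspondence continues far beyond the Veblen hierarchy. The last row is a logical counterpart of Girard's theorem~\cite{Girard} that the slow-growing hierarchy below the Bachmann--Howard ordinal matches the fast-growing hierarchy below $\epsilon_0$.

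Third, no monotone correspondence with ordinals holds in general. With induction, $\ATR$ is much stronger than $\DC$. Without induction, it proves less arithmetic than $\PP_3$. Thus these two standard systems of strength $\Gamma_0$ fall to the level of $\phi_2(0)$.

Fourth, there is a limit common to all these theories. Even together with every valid $\Pi^1_2$ sentence, they prove nothing about $\N$ that fails in an $\omega$-model of $\WKL$ (Theorem~\ref{thm:limit}). In particular, they do not prove that bounded sequences of reals have least upper bounds.

The lower bounds use Solovay's method of shortening cuts~\cite{HP}. The upper bounds use Robinson's model-theoretic forcing~\cite{BR}, carried out inside a model of arithmetic. The construction is related to resplendent models~\cite{BS} and to the arithmetized completeness theorem in $\WKL^*$~\cite{EW}. We also use asymmetric interpretation, as in Cantini~\cite{Cantini86,Cantini89}, and Avigad's construction of fixed points from pseudohierarchies~\cite{Avigad}. The main technical point is that the class $\N$ of the generic model is exactly the ground model, while forcing a $\Pi^1_n$ formula is a $\Sigma_n$ or $\Pi_n$ property there.

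\subsection*{Outline of the paper}

Section~\ref{sec:prelim} collects the results that we cite. Section~\ref{sec:theories} defines the theories and proves their basic properties. Section~\ref{sec:main} states the main theorem and explains the strategy. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

Our language has the symbols $0,1,+,\cdot,\leq$ and variables for sets of individuals. Models are two-sorted, and equality of sets abbreviates having the same elements. A formula is \emph{first-order}, or $\Pi^1_0$, if it has no set quantifiers. It may have set parameters. The $\Pi^1_{n+1}$ formulas are those of the form $\forall X\,\neg\psi$ with $\psi\in\Pi^1_n$.

Let $\PAm$ be the finite theory of the non-negative parts of discretely ordered commutative rings. It proves that $\langle x,y\rangle:=(x+y)^2+x$ is injective. We write $X_a$ for $\{x\mid\langle a,x\rangle\in X\}$ and $yRx$ for $\langle y,x\rangle\in R$. The numeral $0+1+\cdots+1$ for $n$ is denoted by $\num n$.

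Let $\EA=\mathsf I\Delta_0+\exp$. The theory $\RCA^*$ extends $\EA$ by $\Delta^0_1$ comprehension and induction for sets, $\WKL^*$ adds weak K\"onig's lemma, and $\WKL$ further adds $\Sigma^0_1$ induction. Define
\[
F_0(x)=2x,\qquad F_{k+1}(0)=1,\qquad F_{k+1}(x+1)=F_k(F_{k+1}(x)).
\]
In $\EA$, each $F_k$ is a partial function with an elementary graph. Let $\Tot(F_k)$ say that it is total. This implies $\Tot(F_j)$ for $j<k$. Note that $F_k^{(m)}(x)\leq F_{k+1}(m+x)$, where the superscript denotes iteration.

\begin{theorem}[{see \cite{FW,HP,Simpson,SS}}]\label{thm:known}\
\begin{itemize}
\item[$(i)$] $\RCA^*$ proves $\Sigma^0_1$ collection. The first-order part of $\WKL^*$ is $\EA+\mathsf B\Sigma_1$, and that of $\WKL$ is $\mathsf I\Sigma_1$.
\item[$(ii)$] For $k\geq1$, the provably total functions of $\EA+\mathsf B\Sigma_1+\Tot(F_k)$ form the class $\mathcal E_{k+2}$. Those of $\mathsf I\Sigma_1$ form the class $\mathrm{PR}$.
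\end{itemize}
\end{theorem}

Derivations are trees in Gentzen's sequent calculus, with equality given by atomic initial sequents. The \emph{size} of a derivation is its number of symbols. The \emph{depth} of a formula is the nesting depth of its connectives and quantifiers, so terms do not contribute to it. A derivation is \emph{normal} if all its cut formulas are atomic. In a normal derivation, every non-atomic formula is a substitution instance of a subformula of the end sequent.

\begin{theorem}[{see \cite{Buss}, \cite[Ch.~V.5]{HP}, \cite{WP}}]\label{thm:cutelim}
There is a constant $e$ such that $\EA$ proves the following.
\begin{itemize}
\item[$(i)$] If a derivation has size $x$, its formulas have depth less than $d$, and $F_1^{(ed)}(x)$ exists, then its end sequent has a normal derivation of size at most $F_1^{(ed)}(x)$. This remains true if the calculus is extended by all substitution instances of finitely many initial sequents consisting of atomic formulas.
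\item[$(ii)$] There is no normal refutation of $\PAm$.
\end{itemize}
\end{theorem}

\section{Absolutely Predicative Theories}\label{sec:theories}

An \emph{operator} is an expression $\Gamma(X)=\{x\mid\psi(x,X)\}$ with $\psi$ first-order. It is \emph{positive} if $X$ occurs only positively in $\psi$. Operators and axiom schemes may have further parameters of both sorts.

\begin{definition}
The theory $\PP$ consists of $\PAm$ and the axioms $\exists Y\forall x\,(x\in Y\leftrightarrow\psi(x))$, where $\psi$ is first-order and does not contain $Y$.

The \emph{$\N$-part} of a model $\fA$ of $\PP$ has as numbers the elements satisfying $\N$, and as sets the \emph{traces} $X\cap\N$ of the sets of $\fA$. For a sentence $\varphi$, let $\varphi^\N$ result from restricting its number quantifiers to $\N$. A function is \emph{provably total} in $T\supseteq\PP$ if its graph has a $\Sigma_1$ definition $\sigma$ such that $T\vdash(\forall\bar x\exists y\,\sigma(\bar x,y))^\N$.
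\end{definition}

To iterate a construction $\omega$ times, we carry it out along some inductive set.

\begin{definition}\label{def:Pk}
For a first-order formula $\theta(X,Y)$ and an operator $\Delta$, let $\theta^\Delta(X,Y)$ be the first-order formula
\[
\Ind(J)\ \wedge\ \theta(X,Z_0)\ \wedge\ \forall i\in J\ \theta(\Delta(Z_i),Z_{i+1}),
\]
where $J$ stands for $Y_0$ and $Z$ for $Y_1$. Let $\mathcal I_1$ consist of the formulas $Y=\Gamma(X)$ with $\Gamma$ an operator, and let $\mathcal I_{k+1}$ consist of the formulas $\theta^\Delta$ with $\theta\in\mathcal I_k$. The theory $\PP_k$ extends $\PP$ by $\forall X\exists Y\,\theta(X,Y)$ for all $\theta\in\mathcal I_1\cup\dots\cup\mathcal I_k$.
\end{definition}

\begin{definition}
Let $\WF(R)$ say that every non-empty set has an $R$-minimal element, and put $H^a=\{\langle b,x\rangle\in H\mid bRa\}$. We consider the following schemes.
\begin{description}
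\item[$\DC$:] $\forall X\exists Y\,\theta(X,Y)\to\forall X\exists Z\,(Z_0=X\wedge\forall i\in\N\ \theta(Z_i,Z_{i+1}))$, for first-order $\theta$.
\item[$\ATR$:] $\WF(R)\to\exists H\forall a\,(H_a=\Gamma(a,H^a))$, for every operator $\Gamma$.
\item[$\FP$:] $\exists X\,(X=\Gamma(X))$, for every positive operator $\Gamma$.
\item[$\BI_n$:] $\WF(R)\wedge\forall x\,(\forall y\,(yRx\to\varphi(y))\to\varphi(x))\to\forall x\,\varphi(x)$, for $\varphi\in\Pi^1_n$.
\end{description}
\end{definition}

\begin{remark}
With the axiom $\forall x\,\N(x)$, the theory $\PP$ becomes $\ACA$ and $\PP_k$ becomes arithmetical comprehension iterated along $\omega^{k-1}$. Likewise, $\PP+\DC$ becomes $\Sigma^1_1\text{-}\DC_0$, and both $\PP+\ATR$ and $\PP+\FP$ become $\ATR_0$~\cite{Avigad}. Removing induction is an operation on axiomatizations, and our results refer to the axiomatizations above.
\end{remark}

The next definition makes part $(iv)$ of the main theorem precise. A principle of logic should hold over every domain, so we assert it for every set of individuals.

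\begin{definition}\label{def:logical}
Let $\theta(\bar R,\bar S)$ be a first-order sentence in a finite relational signature. For a new unary predicate $A$, let $\theta^A$ say that if $A$ is non-empty, then $\theta$ holds relativized to $A$. The \emph{$\Pi^1_2$ principle} $\Ax_\theta$ is
\[
\forall A\,\forall\bar X\,\exists\bar Y\ \theta^A(\bar X,\bar Y),
\]
where relations are read as sets of coded tuples. Let $\Cons_\theta$ be the following $\Pi_2$ sentence of arithmetic: for every first-order sentence $\sigma$, in any signature that does not contain $\bar S$, if $\sigma$ is consistent then so is $\sigma\wedge\theta^A$.
\end{definition}

Examples are the existence of Skolem functions, of linear orderings, and of fixed points of a given positive operator, over arbitrary domains.

\subsection{Cuts}

A \emph{cut} is a downward closed inductive set.

\begin{lemma}\label{lem:cuts}
The following hold in every model of $\PP$.
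\begin{itemize}
\item[$(i)$] Every inductive set contains a cut closed under $+$ and $\cdot$. Hence $\N$ is the intersection of all cuts, and it is an initial segment closed under $+$ and $\cdot$.
\item[$(ii)$] \emph{(overspill)} A set contains $\N$ if and only if it contains a cut. Equivalently, a set meets $\N$ if and only if it meets every cut.
\item[$(iii)$] \emph{($\N$-induction)} If $\psi$ is first-order, $\psi(0)$ holds, and $\psi(i)\to\psi(i+1)$ holds for all $i\in\N$, then $\psi(i)$ holds for all $i\in\N$.
\end{itemize}
\end{lemma}
\begin{proof}
For a set $X$, put
\begin{gather*}
X'=\{x\mid\forall y\leq x\ (y\in X)\},\qquad X''=\{x\mid\forall y\in X'\ (x+y\in X')\},\\
X'''=\{x\mid\forall y\in X''\ (xy\in X'')\}.
\end{gather*}
If $X$ is inductive, these are cuts with $X'''\subseteq X''\subseteq X'\subseteq X$. The cut $X''$ is closed under $+$, and $X'''$ is closed under both operations. This proves $(i)$.

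For $(ii)$, let $\N\subseteq X$. Then $\N\subseteq X'$. If $X'$ is not a cut, it has a greatest element $a$. Since $a+1\notin\N$, some cut omits $a+1$, and this cut is contained in $X'$. The converse is trivial, and the second form follows by taking complements.

For $(iii)$, by $(ii)$ the implication $\psi(i)\to\psi(i+1)$ holds on a cut $J$. Then $\{i\in J\mid\psi(i)\}$ is inductive.
\end{proof}

We will use two consequences freely. A first-order formula $\psi(\bar x)$ that holds for all $\bar x\in\N$ holds for all $\bar x$ in some cut, by $(ii)$ applied to $\{a\mid\forall\bar x\leq a\ \psi(\bar x)\}$. Also, for $n\in\N$, the relation $\{\langle y,x\rangle\mid y<x\leq n\}$ satisfies $\WF$, by $(iii)$.

\subsection{Fixed points}

The next lemma is the reason for the collapse at $\Gamma_0$. Its proof follows the ideas of~\cite{Avigad}. What is special to our setting is that, when $\N$ is not a set, an iteration of length $\omega$ is already a pseudohierarchy.

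\begin{lemma}\label{lem:FP}
$\PP+\FP$ proves $\ATR$. Moreover, every model of $\PP_2$ in which $\N$ is not a set satisfies $\FP$.
\end{lemma}
\begin{proof}
For the first claim, assume $\WF(R)$. Write $x\in\Gamma(a,H^a)$ and its negation in negation normal form. Replace the literals $t\in H^a$ and $t\notin H^a$, respectively, by
\[
\exists b,y\,(t=\langle b,y\rangle\wedge bRa\wedge y\in H^+_b)\quad\text{and}\quad\forall b,y\,(t=\langle b,y\rangle\wedge bRa\to y\in H^-_b).
\]
The two resulting formulas define a positive operator on the pair $(H^+,H^-)$. Take a fixed point. The set of $a$ for which $H_a^-$ is not the complement of $H_a^+$ has no $R$-minimal element, so it is empty. Thus $H=H^+$ is as required.

For the second claim, let $\Gamma$ be positive, and hence monotone. By $\PP_2$, there is $Z$ such that $Z_0=\Gamma(\emptyset)$ and $Z_{i+1}=\Gamma(Z_i)$ for all $i\in\N$. By $\N$-induction and overspill, there is a cut $J$ such that for every $j\in J$:
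\begin{itemize}
\item $Z_{j+1}=\Gamma(Z_j)$, and $Z_i\subseteq Z_j$ for all $i\leq j$;
\item for each $x\in Z_j$ there is a least $i$ with $x\in Z_i$.
\end{itemize}
Since $\N$ is not a set, $J\neq\N$, so there is a cut $I\subsetneq J$. Put $X=\bigcup_{i\in I}Z_i$. For $i\in I$ we have $Z_i\subseteq\Gamma(Z_i)\subseteq\Gamma(X)$, so $X\subseteq\Gamma(X)$.

Conversely, let $x\in\Gamma(X)$. If $j\in J\setminus I$, then $j-1\in J\setminus I$, and so $x\in\Gamma(Z_{j-1})=Z_j$. As $J\setminus I$ has no least element, the least $i$ with $x\in Z_i$ lies in $I$. Hence $x\in X$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{definition}
A theory $T\supseteq\PP$ \emph{matches} a theory $S$ if the $\N$-part of every model of $T$ satisfies $S$, and every countable model of $S$ is isomorphic to the $\N$-part of a model of $T$. When $S$ is a theory of first-order arithmetic, the sets of the $\N$-part are disregarded.
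\end{definition}

If $T$ matches $S$, then the completeness theorem gives
\[
T\vdash\varphi^\N\iff S\vdash\varphi
\]
for every sentence $\varphi$ in the language of $S$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k,n\geq1$, and let $\Theta$ be any set of sentences as in Definition~\ref{def:logical}. Then:
\begin{itemize}
\item[$(i)$] $\PP_k$ matches $\WKL^*+\Tot(F_k)$. In particular, $\PP$ matches $\WKL^*$.
\item[$(ii)$] $\PP+\DC$ matches $\WKL$.
\item[$(iii)$] $\PP+\ATR$ and $\PP+\FP$ both match $\WKL^*+\Tot(F_2)$.
\item[$(iv)$] $\PP_2+\{\Ax_\theta\mid\theta\in\Theta\}$ matches $\WKL^*+\Tot(F_2)+\{\Cons_\theta\mid\theta\in\Theta\}$.
\item[$(v)$] $\PP+\BI_n$ matches $\mathsf I\Sigma_n$, and $\PP+\bigcup_n\BI_n$ matches $\mathsf{PA}$.
\end{itemize}
\end{theorem}

The main corollary follows from Theorem~\ref{thm:main}, Theorem~\ref{thm:known} and \eqref{eq:AGR}. The same construction gives the following limitative result. Call a sentence \emph{valid} if it holds in every model of $\PAm$ equipped with all of its subsets.

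\begin{theorem}\label{thm:limit}
Let $T$ consist of $\PP$, $\DC$, $\FP$, all $\BI_n$ and all valid $\Pi^1_2$ sentences. Every countable $\omega$-model of $\WKL$ is isomorphic to the $\N$-part of a model of $T$. In particular, the arithmetic of $T$ does not contain $\ACA$.
\end{theorem}

By contrast, $\Pi^1_1$ comprehension makes $\N$ a set, and then the $\N$-part satisfies $\ACA$.

We now explain the strategy. For the lower bounds, overspill reduces the task of finding a witness in $\N$ to finding one in each cut. The set existence principles are used to produce shorter cuts with better closure properties.

For the upper bounds, we start with a model $M$ of arithmetic and force with theories that are consistent in the sense of $M$. Constants name the individuals of the generic model, and predicates name its sets. Every numeral of $M$ provably belongs to every inductive set. A cut elimination argument shows that every other individual can be excluded from some new inductive set. Thus $\N$ is a copy of $M$. A set existence principle then holds in the generic model as soon as $M$ verifies that it preserves consistency.

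\section{Simulation of Arithmetic}\label{sec:lower}

Throughout this section, $\fA$ is a model of $\PP$ and $\fN$ is its $\N$-part. Since $\N$ is an initial segment closed under $+$ and $\cdot$, bounded formulas have the same truth value in both structures.

\subsection{Weak K\"onig's lemma}

\begin{lemma}\label{lem:WKL}
$\fN\models\WKL^*$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cuts}, $\fN$ satisfies $\PAm$ and induction for bounded formulas with set parameters.

Let $E(x,y)$ be the usual bounded formula for $2^x=y$. The statements $E(0,1)$ and $E(x,y)\to E(x+1,2y)$ are provable in $\mathsf I\Delta_0$, so they hold on a cut $K$. If $J\subseteq K$ is a cut closed under $+$, then $\{x\in J\mid\exists y\in J\ E(x,y)\}$ is inductive. Thus for $n\in\N$, the set $\{y\mid E(n,y)\}$ meets every cut, and so it meets $\N$. Hence $\fN\models\exp$.

For $\Delta^0_1$ comprehension, let $\exists m\,\delta_0(i,m)$ and $\exists m\,\delta_1(i,m)$ be complementary in $\fN$, with $\delta_0,\delta_1$ bounded. The first formula defines in $\fN$ the trace of the set
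\[
\{i\mid\exists m\,(\delta_0(i,m)\wedge\forall m'\leq m\ \neg\delta_1(i,m'))\},
\]
formed in $\fA$.

It remains to prove weak K\"onig's lemma. If $\N$ is a set, then $\fN\models\ACA$ and we are done. So assume that it is not. Code the full binary tree so that $1$ is the root and $2t,2t+1$ are the children of $t$. Let the trace of $T$ be an infinite subtree, and let the trace of $D$ be the set of $\langle s,t\rangle$ such that $t$ lies on the branch from $1$ to $s$. Let $\beta(a,X)$ say that $1\in X$ and that each $t\leq a$ in $X$ belongs to $T$, has exactly one child in $X$, and has its parent, if any, in $X$.

For $a\in\N$, any $s\in T\cap\N$ with $s>a$ satisfies $\beta(a,D_s)$. Since $\N$ is not a set, there are $a\notin\N$ and $s$ with $\beta(a,D_s)$. The trace of $D_s$ is then a path through the given tree.
\end{proof}

\subsection{Iterated comprehension and transfinite recursion}

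\begin{lemma}\label{lem:total}
If $\fA\models\PP_k$, then $\fN\models\Tot(F_k)$. If $\fA\models\ATR$, then $\fN\models\Tot(F_2)$.
\end{lemma}
\begin{proof}
Let $G_0$ be the graph of doubling. By Lemma~\ref{lem:WKL}, for $1\leq j\leq\max(k,2)$ there is a set $G_j$ whose trace is the graph of the partial function $F_j$ of $\fN$. By overspill, there is a cut $K$ on which these sets are graphs of partial functions and, for $j\geq1$,
\[
G_j(0,1),\qquad G_j(x,y)\wedge G_{j-1}(y,z)\to G_j(x+1,z).
\]
All cuts below are contained in $K$. Write $Y\to_jX$ for $\forall y\in Y\,\exists z\in X\ G_j(y,z)$, and call $X$ \emph{$j$-closed} if $X\to_jX$. If $X$ is a $(j-1)$-closed cut, then $\{x\in X\mid\exists y\in X\ G_j(x,y)\}$ is inductive. Let $S_j(X)$ be the largest initial segment of this set. Then
\begin{equation}\label{eq:short}
S_j(X)\text{ is a cut contained in }X,\quad\text{and}\quad S_j(X)\to_jX.
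\end{equation}

\noindent\textbf{Claim.} For $1\leq j\leq k$, there are $\theta_j\in\mathcal I_j$ and an operator $\Gamma_j$ such that, whenever $X$ is a cut and $\theta_j(X,Y)$ holds, $\Gamma_j(Y)$ is a $(j-1)$-closed cut contained in $X$.

\medskip
For $j=1$, let $\theta_1$ be $Y=X''$, in the notation of Lemma~\ref{lem:cuts}, and let $\Gamma_1$ be the identity. For the induction step, put $\Delta(W)=S_j(\Gamma_j(W))$ and $\theta_{j+1}=\theta_j^\Delta$. Assume $\theta_{j+1}(X,Y)$, let $J$ and $Z$ be as in Definition~\ref{def:Pk}, and put $C_i=\Delta(Z_i)$.

By the induction hypothesis and \eqref{eq:short}, $C_0$ is a cut contained in $X$. For the same reason, if $i\in J$ and $C_i$ is a cut contained in $C_0$, then $C_{i+1}$ is a cut contained in $C_i$, and $C_{i+1}\to_jC_i$. Thus the set $I$ of those $i\in J$ for which $C_i$ is a cut contained in $C_0$ is inductive. Define $\Gamma_{j+1}(Y)=\bigcap_{i\in I}C_i$. This is a cut contained in $X$. If $y$ belongs to it, then for each $i\in I$ there is $z\in C_i$ with $G_j(y,z)$. Since $G_j$ is functional on $K$, this $z$ does not depend on $i$. Hence the cut is $j$-closed, and the claim is proved.

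Now assume $\fA\models\PP_k$, and let $n\in\N$. By the claim, every cut contains a $(k-1)$-closed cut $X$. As $n\in S_k(X)$, there is $y\in X$ with $G_k(n,y)$. By overspill, there is such a $y$ in $\N$.

Finally, assume $\fA\models\ATR$. Let $n\in\N$ and let $X$ be a cut. Recursion along $[0,n]$ gives sets $C_0=X$ and $C_{i+1}=S_1(C_i'')$ for $i<n$. By $\N$-induction, they are cuts and $C_{i+1}\to_1C_i$. A second $\N$-induction shows that for $i\leq n$ there is $y\in C_{n-i}$ with $G_2(i,y)$. Taking $i=n$ and using overspill, we see that $F_2(n)$ exists in $\fN$.
\end{proof}

\subsection{Dependent choice and bar induction}

\begin{lemma}\label{lem:DClower}
If $\fA\models\DC$, then $\fN$ satisfies $\Sigma^0_1$ induction.
\end{lemma}
\begin{proof}
Let $\delta$ be bounded, and suppose that in $\fN$ the formula $\exists m\,\delta(i,m)$ holds at $0$ and is preserved by successor. Let $\theta(X,Y)$ say that if $X$ is a cut, then $Y$ is a cut and
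\[
\forall i,m\in Y\ \big(\delta(i,m)\to\exists m'\in X\ \delta(i+1,m')\big).
\]
For a cut $X$, the displayed implication holds for all $i,m\in\N$. Hence $\forall X\exists Y\,\theta(X,Y)$, by overspill.

Let $X$ be a cut and $n\in\N$. By $\DC$, take $Z$ with $Z_0=X$ and $\theta(Z_i,Z_{i+1})$ for $i\in\N$. By $\N$-induction, these $Z_i$ are cuts. By another $\N$-induction, for each $i\leq n$ there is $m\in Z_{n-i}$ with $\delta(i,m)$. In particular, $\{m\mid\delta(n,m)\}$ meets $X$. Since $X$ was arbitrary, this set meets $\N$.
\end{proof}

In $\PP$, adjacent set quantifiers of the same kind can be merged by pairing. A number quantifier can be replaced by a quantifier over singletons. Hence, for $n\geq1$ and up to equivalence, $\Pi^1_n$ is closed under disjunction, conjunction and universal number quantification.

\begin{lemma}\label{lem:BIlower}
If $\fA\models\BI_n$, then $\fN\models\mathsf I\Sigma_n$.
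\end{lemma}
\begin{proof}
For $a\in\N$, apply $\BI_n$ to the order on $[0,a]$ and the formula $x\leq a\to\varphi(x)$. This gives $\N$-induction for all $\varphi\in\Pi^1_n$.

For bounded $\delta$, overspill shows that $\exists m\in\N\ \delta$ is equivalent to the $\Pi^1_1$ statement that every cut contains an $m$ satisfying $\delta$. This settles the case $n=1$. For $n\geq2$, the restriction to $\N$ of a $\Pi_n$ formula is $\Pi^1_n$, by induction on $n$. Indeed, it has the form $\forall x\,(\neg\N(x)\vee\psi)$, where $\neg\N(x)$ is $\Sigma^1_1$, and $\psi$ is $\Pi^1_1$ if $n=2$ and $\Sigma^1_{n-1}$ if $n>2$. Thus $\fN$ satisfies $\mathsf I\Pi_n$, which is equivalent to $\mathsf I\Sigma_n$.
\end{proof}

\subsection{Arbitrary $\Pi^1_2$ principles}

\begin{lemma}\label{lem:Conslower}
If $\fA\models\PP_2+\Ax_\theta$, then $\fN\models\Cons_\theta$.
\end{lemma}
\begin{proof}
Let $\sigma\in\N$ be consistent in $\fN$ and free of $\bar S$. Replacing functions by their graphs, we may assume that its signature is relational and contains $A$ and $\bar R$.

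Work first in $\fN$. Add constants $d_i$ and the Henkin axioms $\exists x\,\psi\to\psi(d_w)$, where $w$ is the code of $\exists x\,\psi$. This preserves consistency. By weak K\"onig's lemma, the resulting theory has a complete consistent extension. Let it be the trace of the set $H$. The following are $\Pi^0_1$ statements true in $\fN$:
\begin{itemize}
\item membership in $H$ commutes with the connectives, treats $\forall$ as $\neg\exists\neg$, and obeys the laws of equality;
\item if $\psi(d_i)\in H$ then $\exists x\,\psi\in H$, and if $\exists x\,\psi\in H$ then $\psi(d_w)\in H$;
\item for each $i$ there is a least $j\leq i$ with $(d_i=d_j)\in H$.
\end{itemize}
By overspill, they hold on a cut $J$, together with a finite fragment of $\mathsf I\Delta_0$ sufficient for syntax. We may assume that $J$ is closed under $x\mapsto x^{\log x}$, and hence under concatenation and substitution. To arrange this, take a cut $I$, closed under $+$ and $\cdot$, which exponentiation maps into $J$, and replace $J$ by $\{y\mid\exists x\in I\ (y\leq2^x)\}$.

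Thus, for sentences in $J$, the set $H$ is a satisfaction relation for a structure whose domain is the \emph{set} of least representatives of the constants $d_i$ with $i\in J$. Apply $\Ax_\theta$ to the interpretations of $A$ and $\bar R$ in this structure. We obtain interpretations of $\bar S$ that make $\theta^A$ true.

Suppose that $\sigma\wedge\theta^A$ is inconsistent in $\fN$. By Lemma~\ref{lem:total} and Theorem~\ref{thm:cutelim}, the sequent $\sigma,\theta^A\Rightarrow$ has a normal derivation $\pi\in\N$. Each formula of $\pi$ is free of $\bar S$, or is an instance of one of finitely many standard formulas, namely the subformulas of $\theta^A$ and the atoms in $\bar S$. Define truth for closed instances of the first kind by $H$, and for those of the second kind by a finite case distinction in the expanded structure. The two definitions agree where both apply, by induction on the subformulas of $\theta^A$.

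List the sequents of $\pi$ so that premises precede conclusions. The statement that the first $i$ sequents are true under every assignment coded in $J$ is first-order. By $\N$-induction, all sequents of $\pi$ are true. But the end sequent is false, a contradiction.
\end{proof}

\section{Simulation of the Predicative Theories}\label{sec:upper}

Fix a countable model $(M,\cX)$ of $\RCA^*$. Call it \emph{tall} if it satisfies $\Tot(F_2)$. A set is \emph{$M$-finite} if it is coded by an element of $M$.

\subsection{Provability in the ground model}

Inside $M$, extend the language of first-order arithmetic by constants $c_i$ and unary predicates $U_i$, for $i\in M$. We write $t\in U$ for $U(t)$. In this section, formulas and derivations of this language are those of $M$, so they may be nonstandard.

If $M$ is tall, call every set of formulas \emph{admissible}. Otherwise, call a set of formulas admissible if their depths are bounded by a standard number. A formula or a derivation is admissible if the corresponding set of formulas is. A \emph{theory} is an admissible set $p\in\cX$ of sentences which contains $\PAm$, and in which the indices of the new symbols are bounded.

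Write $p\vdash\sigma$ if $M$ has an admissible derivation of $\sigma$ from sentences of $p$. The words \emph{consistent} and \emph{refutation} refer to this notion. By Theorem~\ref{thm:cutelim}, every admissible derivation can be normalized in $M$. Hence, for admissible $\sigma$, the relation $p\vdash\sigma$ is $\Sigma^0_1$, and $\PAm$ is consistent. We use three further facts.

\begin{itemize}
\item[(D1)] If $p$ is consistent and proves every member of an admissible $M$-finite set $q$, then $p\cup q$ is consistent. Indeed, $\Sigma^0_1$ collection bounds normal derivations of the members of $q$, and cutting them against a refutation of $p\cup q$ would give an admissible refutation of $p$.
\item[(D2)] Substituting a term for a constant, or an admissible formula for a predicate, preserves admissible derivability. The increase in size is elementary.
\item[(D3)] By derivations of fixed standard depth and elementary size, $\PAm$ correctly decides every closed atomic sentence of arithmetic, derives $\num n\in U$ from $\Ind(U)$, and derives $\forall x\leq\num n\ (x\in U)$ from $\num0\in U,\dots,\num n\in U$.
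\end{itemize}

The next lemma lets us introduce new inductive sets.

\begin{lemma}\label{lem:key}
Let $p$ be a theory, let $\psi(x)$ be admissible, and let $U$ occur in neither. If $p\cup\{\psi(\num i)\mid i\leq m\}$ is consistent for every $m\in M$, then so is
\[
p+\Ind(U)+\forall x\in U\ \psi(x).
\]
If $M$ is tall and $x$ bounds the sizes of $\psi$ and of a refutation of the latter theory, then a fixed iterate of $F_2$ at $x$ bounds some $m$ and the size of a refutation of the former theory.
\end{lemma}
\begin{proof}
Suppose that the latter theory has a refutation. Take another fresh predicate $V$, and let $p'=p+\forall x\,(V(x)\leftrightarrow\psi(x))$. Extend the calculus by the initial sequents
\[
\Rightarrow U(0),\qquad U(t)\Rightarrow U(t+1),\qquad U(t)\Rightarrow V(t).
\]
In this calculus $p'$ has an admissible refutation, and hence a normal refutation $\pi$. The end sequent of $\pi$ is free of $U$, so $U$ occurs in no non-atomic formula of $\pi$.

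For a sequent $s$ of $\pi$, let $s[l,r]$ result from replacing each $U(t)$ in the antecedent by $t\leq\num l$, and each $U(t)$ in the succedent by $t\leq\num r$. Over $\PAm$, the sequent $s[l,r]$ implies $s[l',r']$ whenever $l'\leq l$ and $r\leq r'$. We claim that if $s$ has height at most $h$ in $\pi$, then for every $l$ the sequent $s[l,l+2^h]$ is derivable from $\PAm$ and the sentences $V(\num i)$ with $i\leq l+2^h$.

For initial sequents, this follows from $\PAm$ and (D3). For any inference other than a cut on some $U(t)$, use the premises with the same $l$, apply the inference, and enlarge the second bound. Finally, consider a cut
\[
\frac{\Lambda\Rightarrow\Xi,U(t)\qquad U(t),\Lambda\Rightarrow\Xi}{\Lambda\Rightarrow\Xi}.
\]
Use the left premise with the bounds $[l,l+2^{h-1}]$, and the right premise with the bounds $[l+2^{h-1},l+2^h]$. Both occurrences of the cut formula become $t\leq\num{l+2^{h-1}}$. Adjust the side formulas to the bounds $[l,l+2^h]$ and cut. This proves the claim.

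Starting with $l=0$ at the root, this construction assigns one pair of bounds to each node of $\pi$. It is therefore an elementary transformation, available in $M$, and it produces an admissible derivation. If $\pi$ has height $h$, we obtain a refutation of $p'\cup\{V(\num i)\mid i\leq2^h\}$. Substituting $\psi$ for $V$ gives the required refutation, with $m=2^h$. Normalization was the only step that is not elementary, and the stated bound follows.
\end{proof}

\subsection{The generic model}

We use two notions of forcing. In the \emph{wide} forcing, the conditions are all consistent theories. In the \emph{narrow} forcing, they are the consistent $M$-finite theories. In both, a condition is extended by enlarging it. Unless stated otherwise, our arguments apply to both.

Let $\cG$ be a filter of conditions that meets every dense set definable with parameters in $(M,\cX)$, expanded by a predicate for the standard numbers. It exists by countability. Let $\sigma$ and $\psi$ be admissible. By (D2), every condition can be extended so as to contain:
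\begin{itemize}
\item $\sigma$ or $\neg\sigma$;
\item $\exists x\,\psi(x)\to\psi(c)$, for some constant $c$;
\item $\forall x\,(x\in U\leftrightarrow\psi(x))$, for some predicate $U$.
\end{itemize}
Let $\fA$ be the term model of $\bigcup\cG$. Its individuals are the closed terms modulo the equations in $\bigcup\cG$, and its sets are the interpretations of the predicates $U_i$.

By the first two items and the usual induction, a standard first-order formula, with closed terms and predicates as parameters, holds in $\fA$ if and only if some $p\in\cG$ proves it. By the third item, $\fA\models\PP$.

\begin{lemma}\label{lem:generic}
The map $n\mapsto\num n$ is an isomorphism from $M$ onto the class $\N$ of $\fA$, and this class is not a set of $\fA$. If the forcing is wide and $(M,\cX)\models\WKL^*$, then the map is an isomorphism from $(M,\cX)$ onto the $\N$-part of $\fA$.
\end{lemma}
\begin{proof}
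By (D3), the map is an embedding and its range is contained in $\N$.

Let $c$ be a constant and $p$ a condition. If $p+(c=\num n)$ is consistent for some $n$, extend $p$ by this equation. Otherwise $p\vdash c\neq\num n$ for every $n$. By (D1) and Lemma~\ref{lem:key}, with $\psi(x):=(x\neq c)$, we can then extend $p$ by an inductive predicate that omits $c$. By genericity, every individual is a numeral or lies outside $\N$.

Next, suppose that $p\vdash\Ind(V)$, and let $c$ be fresh. For each $m$, the theory $p+(c\in V)+\{c\neq\num i\mid i\leq m\}$ is consistent, as we see by substituting $\num{m+1}$ for $c$. By Lemma~\ref{lem:key}, some extension of $p$ puts $c$ in $V$ and outside another inductive set. By genericity, no inductive set of $\fA$ equals $\N$.

Now let the forcing be wide, and assume $\WKL^*$. For $X\in\cX$ and a predicate $U$, put
\[
D(X,U)=\{\num n\in U\mid n\in X\}\cup\{\num n\notin U\mid n\notin X\}.
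\]
If $U$ does not occur in the condition $p$, then $p\cup D(X,U)$ is consistent. Indeed, a refutation would use only the sentences with $n\leq m$, for some $m$. Write the polynomial $\prod_{n\in X,\,n\leq m}(x-n)$ as $t(x)-t'(x)$, where $t$ and $t'$ are terms. Substituting the atomic formula $t(x)=t'(x)$ for $U$ and using (D3), we would obtain a refutation of $p$. Hence every $X\in\cX$ is a trace.

Conversely, let $p$ be a condition and $U$ any predicate. A binary string of length $l$ determines a choice between $\num n\in U$ and $\num n\notin U$ for each $n<l$. Consider the strings for which $p$, together with this choice, has no normal refutation with code at most $l$. They form a tree in $\cX$. The tree has a node at each level $l$, since otherwise the $2^l$ refutations could be combined by atomic cuts into a refutation of $p$. A path gives $X\in\cX$ such that $p\cup D(X,U)$ is a condition. Hence every trace belongs to $\cX$.
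\end{proof}

\subsection{Conservative principles}

For the rest of this section, except in the final proof, assume that $M$ is tall. Then $\vdash$ is ordinary provability in $M$. The \emph{join} of an $M$-finite sequence of formulas $\chi_0,\dots,\chi_m$ is
\[
\chi(u):=\bigvee_{i\leq m}\exists y\,(u=\langle\num i,y\rangle\wedge\chi_i(y)).
\]
If the join is substituted for a predicate $Z$, then $Z_{\num i}$ becomes provably equivalent to $\chi_i$ over $\PAm$, by derivations of elementary size.

Let $\theta(X,Y)$ be a standard first-order formula. An \emph{instance} of $\theta$ replaces its free variables by constants and predicates, where the predicate replacing $Y$ is used for no other variable. We keep writing $Y$ for this predicate. Call $\theta$ \emph{conservative in $M$} if, for every instance and every consistent $M$-finite theory $p$ that does not contain $Y$, the theory $p+\theta$ is consistent. The same definition applies when $Y$ is a tuple.

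Since refutations are $M$-finite, conservativity extends to all conditions. By genericity,
\begin{equation}\label{eq:cons}
\text{if $\theta$ is conservative in $M$, then }\fA\models\forall X\exists Y\,\theta(X,Y)\text{ for all parameters.}
\end{equation}

\begin{lemma}\label{lem:Pkupper}
If $M\models\Tot(F_k)$, then $\fA\models\PP_k$. If $M\models\Cons_\theta$, then $\fA\models\Ax_\theta$.
\end{lemma}
\begin{proof}
For the first part, by \eqref{eq:cons} it suffices to prove the following, by induction on $j\leq k$. For each $\theta\in\mathcal I_j$ there is a standard $r$ such that, for $p$ and an instance as above, a refutation of $p+\theta$ of size $x$ yields a refutation of $p$ of size at most $F_j^{(r)}(x)$.

For $j=1$, substitute for $Y$ its definition. For the induction step, let $\theta\in\mathcal I_j$ with $j<k$, and take a refutation of $p+\theta^\Delta(X,Y)$ of size $x$. We may discard the sentences of $p$ outside $\PAm$ that it does not use. Substituting for $Y$ the join of two fresh predicates $U$ and $Z$, we refute
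\[
p+\theta(X,Z_0)+\Ind(U)+\forall i\in U\ \theta(\Delta(Z_i),Z_{i+1}).
\]
Lemma~\ref{lem:key} gives $m$ and a refutation of
\[
p+\theta(X,Z_0)+\{\theta(\Delta(Z_{\num i}),Z_{\num{i+1}})\mid i\leq m\}.
\]
Substitute for $Z$ the join of fresh predicates $Y^0,\dots,Y^{m+1}$, and introduce fresh predicates $X^1,\dots,X^{m+1}$. We obtain a refutation of $p$ together with the list
\[
\theta(X,Y^0),\quad X^1=\Delta(Y^0),\quad\theta(X^1,Y^1),\quad\dots,\quad X^{m+1}=\Delta(Y^m),\quad\theta(X^{m+1},Y^{m+1}).
\]
Both $m$ and the size of this refutation are at most some $y$, which is a fixed iterate of $F_2$ at $x$.

Each sentence in the list introduces a predicate that occurs neither in $p$ nor earlier in the list. So we can remove the sentences from right to left, using the induction hypothesis and the case $j=1$. For a standard $r$, the size after $s$ removals is at most
\[
F_j^{(rs)}(y)\leq F_{j+1}\big(r(2y+3)+y\big).
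\]
The right side exists in $M$, so the induction on $s$ is a bounded induction. Since $j+1\geq2$, the right side is at most a fixed iterate of $F_{j+1}$ at $x$. This proves the first part.

For the second part, let $p$ be a consistent $M$-finite theory, let $A$ and $\bar X$ be predicates, and let $\bar Y$ be fresh. Add definitions of relation symbols $\bar R$ as the relations coded by $\bar X$. By $\Cons_\theta$, we may consistently add $\theta^A(\bar R,\bar S)$. Then define $\bar Y$ as the sets that code $\bar S$. Thus $\theta^A(\bar X,\bar Y)$ is conservative in $M$, and \eqref{eq:cons} applies.
\end{proof}

\subsection{Forcing $\Pi^1_n$ formulas}

For standard $\Pi^1_n$ formulas, with closed terms and predicates as parameters, define forcing by recursion on $n$:
\begin{itemize}
\item for first-order $\sigma$, let $p\Vdash\sigma$ mean $p\vdash\sigma$;
\item let $p\Vdash\forall X\,\neg\psi(X)$ mean that there are no condition $q\supseteq p$ and predicate $V$ with $q\Vdash\psi(V)$.
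\end{itemize}
Forcing is preserved under extension of conditions.

\begin{lemma}\label{lem:forcing}
Let $\varphi\in\Pi^1_n$.
\begin{itemize}
\item[$(i)$] $\fA\models\varphi$ if and only if some $p\in\cG$ forces $\varphi$.
\item[$(ii)$] If $\psi$ is first-order and $U$ occurs neither in $p$ nor in $\psi$, then $p\Vdash\forall X\,\neg\psi(X)$ if and only if $p\vdash\neg\psi(U)$.
\item[$(iii)$] For the narrow forcing, $p\Vdash\varphi$ is a relation between the condition $p$ and the parameters of $\varphi$ which is $\Sigma_1$ in $M$ if $n=1$, and $\Pi_n$ in $M$ if $n\geq2$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove $(i)$ by induction on $n$. The case $n=0$ was noted above. Let $\varphi=\forall X\,\neg\psi(X)$. The conditions that force $\varphi$ or force some $\psi(V)$ form a dense set. The two alternatives cannot both occur in the filter $\cG$. By the induction hypothesis, the second occurs exactly when $\varphi$ is false.

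For $(ii)$, if $p\vdash\neg\psi(U)$, then $p\vdash\neg\psi(V)$ for every $V$, so no condition extending $p$ proves $\psi(V)$. Otherwise, $p+\psi(U)$ is a condition that proves $\psi(U)$.

For $(iii)$, the case $n=1$ follows from $(ii)$. For $n\geq2$, the relation says that for all $M$-finite $q\supseteq p$ and all $V$, either $q$ is inconsistent or $q\nVdash\psi(V)$. The first alternative is $\Sigma_1$. The second is $\Pi_1$ if $n=2$, and $\Sigma_{n-1}$ if $n>2$.
\end{proof}

\begin{lemma}\label{lem:DCupper}
If $(M,\cX)$ satisfies $\Sigma^0_1$ induction, then $\fA\models\DC$.
\end{lemma}
\begin{proof}
Suppose that $\fA\models\forall X\exists Y\,\theta(X,Y)$, and let $p\in\cG$ force this $\Pi^1_2$ sentence. By Lemma~\ref{lem:forcing}$(ii)$, for every condition $q\supseteq p$, every predicate $V$ and every fresh $U$, the theory $q+\theta(V,U)$ is consistent.

Fix a predicate $Y^0$ and a condition $q\supseteq p$, and let $Y^1,Y^2,\dots$ be fresh. By $\Pi^0_1$ induction on $m$, each theory $q\cup\{\theta(Y^i,Y^{i+1})\mid i\leq m\}$ is consistent. By substitution of a join, so is
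\[
q+(Z_0=Y^0)+\{\theta(Z_{\num i},Z_{\num{i+1}})\mid i\leq m\},
\]
where $Z$ is fresh. By Lemma~\ref{lem:key}, $q$ has an extension containing $Z_0=Y^0$, $\Ind(U)$ and $\forall i\in U\ \theta(Z_i,Z_{i+1})$. Such conditions are therefore dense among the extensions of $p$, and one of them lies in $\cG$.
\end{proof}

For bar induction, we first show that the well-founded relations of $\fA$ have $M$-finite height.

\begin{lemma}\label{lem:height}
If $\fA\models\WF(R)$, then there are $m\in\N$ and a set $H$ of $\fA$ such that $H_0=\emptyset$, $H_m$ contains every individual, and $H_{i+1}=\{x\mid\forall y\,(yRx\to y\in H_i)\}$ for all $i<m$.
\end{lemma}
\begin{proof}
In $M$, define formulas $\rho_0(x):=(x\neq x)$ and $\rho_{i+1}(x):=\forall y\,(yRx\to\rho_i(y))$. Suppose that a condition $p$ proves none of the sentences $\forall x\,\rho_m(x)$. For a fresh $Z$, put
\[
\psi(i):=\forall x\in Z_i\ \exists y\in Z_{i+1}\ (yRx).
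\]
For every $m$, the theory $p+(Z_0\neq\emptyset)+\{\psi(\num i)\mid i\leq m\}$ is consistent. Indeed, after substituting for $Z$ the join of $\neg\rho_{m+1},\dots,\neg\rho_0$, its sentences follow from the consistent theory $p+\exists x\,\neg\rho_{m+1}(x)$. By Lemma~\ref{lem:key}, some extension of $p$ contains $Z_0\neq\emptyset$, $\Ind(U)$ and $\forall i\in U\ \psi(i)$. No such condition belongs to $\cG$, since $\bigcup_{i\in U}Z_i$ would be a non-empty set without an $R$-minimal element.

By genericity, some $p\in\cG$ therefore proves $\forall x\,\rho_m(x)$ for some $m\in M$. Let $H$ be a predicate defined in $\bigcup\cG$ as the join of $\rho_0,\dots,\rho_m$.
\end{proof}

\begin{lemma}\label{lem:BIupper}
Let $n\geq1$. Suppose that the forcing is narrow and $M\models\mathsf I\Sigma_n$, or that $M$ is standard. Then $\fA\models\BI_n$.
\end{lemma}
\begin{proof}
We first prove $\N$-induction in $\fA$ for each $\Pi^1_n$ formula $\varphi(i)=\forall X\,\neg\psi(i,X)$. Suppose that $\varphi(\num a)$ fails for some $a\in M$. Then some $p_0\in\cG$ forces $\psi(\num a,W)$ for some $W$.

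Let $p\supseteq p_0$ be a condition. Then $p\nVdash\varphi(\num a)$, and there is a least $i$ with $p\nVdash\varphi(\num i)$. This is clear if $M$ is standard. Otherwise it follows from Lemma~\ref{lem:forcing}$(iii)$, since $\mathsf I\Sigma_n$ proves the least number principle for both $\Sigma_n$ and $\Pi_n$ formulas. Some $q\supseteq p$ forces $\psi(\num i,V)$ for some $V$, and if $i>0$, then $q$ also forces $\varphi(\num{i-1})$. So the conditions with this property, for some $i$ and $V$, are dense among the extensions of $p_0$. One of them lies in $\cG$. By Lemma~\ref{lem:forcing}$(i)$, either $\varphi(0)$ fails in $\fA$, or $\varphi$ is not preserved by successor on $\N$. This proves $\N$-induction for $\varphi$.

Now suppose that $R$ and $\chi\in\Pi^1_n$ satisfy the hypotheses of $\BI_n$ in $\fA$. Take $m$ and $H$ from Lemma~\ref{lem:height}. The formula $i\leq m\to\forall x\in H_i\ \chi(x)$ is equivalent to a $\Pi^1_n$ formula, holds at $0$, and is preserved by successor. Hence it holds at $m$, which gives $\forall x\,\chi(x)$.
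\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case, the $\N$-parts satisfy the stated theory by the lemmas of Section~\ref{sec:lower}. For $\FP$, we also use the first part of Lemma~\ref{lem:FP}.

For the converse in $(i)$--$(iv)$, let $(M,\cX)$ be a countable model of the stated theory, and let $\fA$ be given by the wide forcing. By Lemma~\ref{lem:generic}, $\fA$ is a model of $\PP$ whose $\N$-part is isomorphic to $(M,\cX)$, and in which $\N$ is not a set. This proves $(i)$ for $k=1$. In all other cases $M$ is tall. Parts $(i)$ and $(iv)$ follow from Lemma~\ref{lem:Pkupper}, and $(ii)$ follows from Lemma~\ref{lem:DCupper}. For $(iii)$, Lemma~\ref{lem:Pkupper} gives $\fA\models\PP_2$. Since $\N$ is not a set, Lemma~\ref{lem:FP} gives $\FP$ and $\ATR$.

For $(v)$, let $M$ be a countable model of $\mathsf I\Sigma_n$ or of $\mathsf{PA}$, and let $\cX$ consist of its $\Delta_1$-definable sets. Then $(M,\cX)$ is a tall model of $\RCA^*$. Use the narrow forcing, and apply Lemmas~\ref{lem:generic} and~\ref{lem:BIupper}.
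\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Use the wide forcing over the given $\omega$-model. By Lemma~\ref{lem:generic}, $\fA$ has the required $\N$-part. It satisfies $\FP$, $\DC$ and every $\BI_n$, by Lemmas~\ref{lem:FP}, \ref{lem:Pkupper}, \ref{lem:DCupper} and~\ref{lem:BIupper}.

Let $\forall X\exists Y\,\theta$ be valid. Since $M$ is standard, every consistent finite theory $p$ has a model. If $p$ does not contain $Y$, this model has an expansion satisfying $\theta$. So $\theta$ is conservative in $M$, and \eqref{eq:cons} applies.

The last assertion holds because $\WKL$ has countable $\omega$-models that do not satisfy $\ACA$~\cite[Ch.~VIII]{Simpson}.
\end{proof}

\section{Conclusion and Future Work}

We determined what the standard principles of iterated comprehension, dependent choice, transfinite recursion and bar induction prove about the natural numbers when these are not assumed to form a set. For iterated comprehension and dependent choice, the provably total functions are given by predicative recursion up to the ordinal of the theory with induction, in line with the proposal of~\cite{AGR}. For transfinite recursion and fixed points they are not. The invariant that applies to every $\Pi^1_2$ principle of logic over $\PP_2$ is its conservativity over first-order logic.

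Three questions are left open here. First, our base theory already yields exponentiation, so we have no exact theory for the class $\mathcal E_2$, which also occurs in~\cite{AGR}. This would require a version of Lemma~\ref{lem:key} for restricted comprehension that works without exponentiation. Second, one can ask for the arithmetic of comprehension iterated $\omega^\alpha$ times, for infinite $\alpha$. Third, Martin-L\"of's type theory with a hierarchy of universes is usually analysed through fixed point theories. Theorem~\ref{thm:main}$(iii)$ suggests that, without a type of natural numbers, it represents only the functions of $\mathcal E_4$ on Church numerals. This would extend Leivant's theorem on finitely stratified polymorphism~\cite{Leivant91} to dependent types.

\end{document}
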